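\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\newcommand{\co}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\dz}{\mathbb{Z}}
\newcommand{\df}{\mathbb{F}}
\newcommand{\fb}{\overline{\mathbb{F}}_p}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Jac}{Jac}

\title{Formal and algebraic liftings of surfaces and threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
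\maketitle

\begin{abstract}
We compare formal and algebraic liftings to characteristic zero. In
characteristics $2$ and $3$ we construct a smooth projective surface which
has a formal lifting and has no algebraic lifting. In every positive
characteristic we construct such varieties in every dimension at least
three, with a formal lifting over the Witt vectors.
\end{abstract}

\section{Introduction}

The purpose of this paper is to show that a smooth projective variety which
lifts formally to characteristic zero need not lift algebraically, and that
this happens already for surfaces.

Grothendieck's method of lifting a variety $X$ has two steps. One first lifts
$X$ to a formal scheme, and then algebraizes the formal scheme by lifting an
ample line bundle. The second step is automatic for curves, and more
generally if $H^2(X,\co_X)=0$ or if the canonical bundle is ample. For
abelian varieties and K3 surfaces it can fail for a given formal lifting, but
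it always succeeds for some other one (see \cite{NO}, \cite{De}). Serre's
variety \cite{Se} fails already at the first step. For the Moret-Bailly
families of \cite{RS} projective liftings are excluded, while the existence of
formal ones is left undecided there. So one asks whether the existence of a
formal lifting implies the existence of an algebraic one.

This is a version of the Kodaira problem in mixed characteristic. Projective
reduction plays the role of the K\"ahler condition (compare \cite{HL}), and the
various formal liftings of $X$ play the role of small deformations. Over
$\mathbb{C}$, every compact K\"ahler manifold of dimension two or three has
arbitrarily small projective deformations, by theorems of Kodaira \cite{Ko}
and Lin \cite{Lin}. Voisin's counterexamples \cite{Vo} start in dimension four.

The closest work in mixed characteristic uses complex multiplication. Chai,
Conrad and Oort \cite[4.1.2]{CCO} give an action of a cyclic group on an
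abelian variety which lifts formally but not algebraically. Petrov \cite{Pe}
multiplies abelian varieties of this kind by a variety with a free action and
takes the quotient, in order to violate Hodge symmetry. Since \'etale coverings
lift together with their Galois groups, one can also deduce negative answers
to our question from this construction, although we have not seen this
stated. However, the dimension so obtained is not bounded as $p$ varies, and
it is never two. To our knowledge the question was open for surfaces in every
characteristic, and for threefolds in general characteristic.

We prove two theorems. \emph{For $p=2$ and $p=3$ there is a smooth projective
surface over $\fb$ which has a formal lifting and no algebraic lifting}
(theorem~\ref{th1}). \emph{For every $p$ and every $d\ge 3$ there is a smooth
projective variety of dimension $d$ over $\fb$ which has a formal lifting over
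$W(\fb)$ and no algebraic lifting} (theorem~\ref{th2}). Algebraic liftings are
excluded over every base, and even as algebraic spaces. The only pairs
(dimension, characteristic) which we do not decide are $(2,p)$ with $p\ge 5$.

All our examples are torsors under curves of genus one. As in Kodaira's work,
a lifting of such a torsor can be algebraic only if its class has finite
order (for formal deformations of elliptic bundles see also \cite{Pa}). In
characteristic $p$ torsors of order $p$ can move in continuous families, as
Artin observed for supersingular K3 surfaces \cite{Ar2}. We show that too few
of them are reductions of torsors of finite order.

In section~\ref{lif} we fix the definitions and collect some facts on
deformations.

In section~\ref{cusp} we study a fibration in cuspidal cubics over a curve of
genus two. We show that each of its liftings carries an integral logarithm.

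In section~\ref{surf} we construct the surface. We compute with the logarithm
in the two-dimensional local fields attached to the bad fibres, and deduce
that every line bundle on a formal lifting has degree zero on the fibres.

In section~\ref{high} we treat higher dimensions. This section depends only on
section~\ref{lif}.

\section{Formal liftings}\label{lif}

\subsection{Definition of a lifting.}

The letter $R$ always denotes a complete discrete valuation ring of
characteristic zero with uniformizer $\pi$ and algebraically closed residue
field $k$ of characteristic $p$. We put $R_n=R/\pi^{n+1}$. Our examples are
defined over $\fb$. When $R$ is given, we extend scalars along an arbitrary
embedding $\fb\subset k$ without changing the notation.

\begin{defin}
\begin{enumerate}
\item A \emph{formal lifting} of a $k$-scheme $X$ over $R$ is a system
$(X_n)_{n\ge0}$ of flat $R_n$-schemes with $X_0=X$ and
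$X_{n+1}\otimes R_n=X_n$. Morphisms, line bundles and torsors on it are
compatible systems of such objects.
\item An \emph{algebraic lifting} of a smooth projective variety $X$ is a proper
flat algebraic space over a Noetherian local domain of characteristic zero,
whose closed fibre is isomorphic to $X$ over a common extension of the ground
fields.
\end{enumerate}
\end{defin}

A Noetherian local domain which is not a field is dominated by a discrete
valuation ring, and the latter is dominated by rings $R$ with arbitrarily large
residue field. So an algebraic lifting gives one over some $R$.

\begin{prop}\label{crit}
Let $X$ be a smooth projective variety, and let $X\to S$ be a morphism whose
general fibre is an integral curve. Suppose that, for every $R$, every line
bundle on every formal lifting of $X$ over $R$ has degree zero on the general
fibre. Then $X$ has no algebraic lifting.
\end{prop}

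\begin{proof}
An algebraic lifting $\mathcal X$ over $R$ is smooth over $R$, hence regular. The
generic point of $X$ has codimension one in $\mathcal X$, so it has an open
neighbourhood $U$ which is an affine scheme \cite[Tag 0ADD]{St}. Take a general
fibre $\Gamma$ and a function $h$ on $U$ whose restriction to $\Gamma\cap U$ is
neither zero nor invertible. The closure of the divisor of $h$ is an effective
Cartier divisor on $\mathcal X$ which meets $\Gamma$ and does not contain it. Its
degree on $\Gamma$ is positive, a contradiction.
\end{proof}

\subsection{Lifting of morphisms.}

The next lemma is well known, see \cite{LS}, \cite{AZ} for the first part and
\cite{Ho} for the analytic version of the second.

\begin{lemma}\label{mor}
Let $\varphi:X\to Y$ be a proper morphism of Noetherian $k$-schemes, and let
$(X_n)$ be a formal lifting of $X$.
\begin{enumerate}
\item\label{m1} Suppose that $\varphi_*\co_X=\co_Y$ and $R^1\varphi_*\co_X=0$. Then
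$Y_n=(Y,\varphi_*\co_{X_n})$ is a formal lifting of $Y$. A line bundle on $(X_n)$
comes from $(Y_n)$ if its restriction to $X$ comes from $Y$.
\item\label{m2} Suppose that $Y$ is smooth, and that
$H^i(Y,T_Y)\to H^i(X,\varphi^*T_Y)$ is surjective for $i=1$ and injective for
$i=2$. Then $\varphi$ extends to a morphism from $(X_n)$ to some formal lifting
of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $H^1(\varphi^{-1}U,\co_X)=0$ for every affine open $U\subset Y$.
By induction on $n$, the rings $H^0(\varphi^{-1}U,\co_{X_n})$ form a formal lifting
of $U$. By the same vanishing, a trivialization of a line bundle over
$\varphi^{-1}U$ extends from $X_n$ to $X_{n+1}$.

In the second case let $X_n\to Y_n$ be given. The obstruction to lifting $Y_n$
lies in $H^2(Y,T_Y)$. Its image in $H^2(X,\varphi^*T_Y)$ is zero, because $X_{n+1}$
exists. So there is a lifting $Y_{n+1}$. The obstruction to extending the
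morphism lies in $H^1(X,\varphi^*T_Y)$, and we remove it by changing $Y_{n+1}$ by a
class from $H^1(Y,T_Y)$.
\end{proof}

\subsection{Fibrations of genus one.}\label{gone}

By a \emph{fibration of genus one} we mean a proper flat morphism $Z\to S$ whose
geometric fibres are integral curves of arithmetic genus one. We recall the
following facts (see \cite[II.2.7]{DR}, \cite{De2}).

A fibration $J\to S$ of genus one with a section $e$ in its smooth locus is
called a \emph{Weierstrass fibration}. Let $L$ be the conormal bundle of $e$.
Locally on $S$ the fibration has an equation
$$
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6 ,
$$
where $x$, $y$, $a_i$ take values in $L^2$, $L^3$, $L^i$. The coordinates are unique
up to substitutions
\begin{equation}\label{subst}
x\mapsto x+r_2,\qquad y\mapsto y+r_1x+r_3,\qquad r_i\in L^i .
\end{equation}
The smooth locus $E$ of $J\to S$ is identified with $\Pic^0_{J/S}$ by
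$P\mapsto\co(P-e)$, and the translations of $E$ extend to $J$.

An $E$-torsor $T$ for the \'etale topology thus gives an algebraic space
$Z=T\times^EJ$, which is a fibration of genus one. Every fibration of genus one
arises in this way, with $E=\Pic^0_{Z/S}$ and $T=\Pic^1_{Z/S}$. The pair $(J,T)$ is
canonical and commutes with base change. The torsor $mT$ is $\Pic^m_{Z/S}$, so a
line bundle on $Z$ of degree $m$ on the fibres gives a section of $mT$.

\section{Cuspidal fibrations over a curve of genus two}\label{cusp}

In this section and the next one $p$ is $2$ or $3$. We consider the following
equation and integer $\nu$:
\begin{equation}\label{eq}
\begin{array}{lll}
y^2=x^3+fx, &\quad \nu=4, &\quad\mbox{if } p=2,\\
y^2=x^3+f,  &\quad \nu=6, &\quad\mbox{if } p=3.
\end{array}
\end{equation}
In characteristic $p$ this is a cuspidal cubic, and $y=0$ at the cusp. The
invariant differential is $\eta=dx/2y=dy/(3x^2+a_4)$.

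\subsection{The logarithm.}

\begin{prop}\label{log}
Let $\widehat E$ be the $p$-adic completion of the smooth locus of the cubic
(\ref{eq}) over $\dz_p[f]$. There is a function $\Log$ on the whole of $\widehat E$
with the following properties.
\begin{enumerate}
\item It is additive, and its relative differential is $\eta$.
\item\label{l2} The substitution $(x,y,f)\mapsto(u^2x,u^3y,u^\nu f)$, where $u$ is a
unit, multiplies it by $u^{-1}$.
\item\label{l3} Modulo $p$ it equals $-x/y$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $z=-x/y$. The logarithm of the formal group has the form
$\ell(z)=\sum_{j\ge1}c_jz^j/j$ with $c_j\in\dz[f]$, and $d\ell=\eta$ (see
\cite[ch.~IV]{Si}). The reduction of $\widehat E$ modulo $p$ is reduced, and its
geometric fibres are additive groups. So it is killed by $p$. Hence
$[p]^*z=p\xi$ for a function $\xi$ on $\widehat E$. We put
$$
\Log=\frac1p\,\ell(p\xi)=\sum_{j\ge1}c_j\,\frac{p^{j-1}}{j}\,\xi^j .
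$$
The numbers $p^{j-1}/j$ lie in $\dz_p$ and tend to zero, so the series converges.
The first two properties follow from those of $\ell$, from $[p]^*\eta=p\eta$, and
from flatness over $\dz_p$.

Now we work modulo $p$ and apply property~\ref{l2} to $u=1+\varepsilon$,
$\varepsilon^2=0$. Since $p$ divides $\nu$, the coefficient $f$ does not change. We
obtain $\Log=-\eta(2x\partial_x+3y\partial_y)$. For $p=3$ this is $-x/y$. For $p=2$ it
is $y/(x^2+f)=x/y$.
\end{proof}

Let $S$ be a scheme on which $p$ is nilpotent, $L$ a line bundle on $S$, and $f$ a
section of $L^\nu$. Then (\ref{eq}) defines a Weierstrass fibration over $S$. By
property~\ref{l2} we obtain a homomorphism of group schemes
$$
\Log:E\longrightarrow L^{-1},
$$
which commutes with base change. If $\zeta^\nu=1$, then the automorphism
$[\zeta]:(x,y)\mapsto(\zeta^{-2}x,\zeta^{-3}y)$ satisfies
\begin{equation}\label{zeta}
\Log\circ[\zeta]=\zeta\Log .
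\end{equation}

\subsection{The base curve.}

We choose a smooth projective curve $B$ of genus two over $\fb$, a line bundle $L$
of exact order $\nu$, and a nowhere vanishing section $f$ of $L^\nu$. Since $p$
divides $\nu$, the form $df/f$ does not depend on the local trivialization of $L$.
It is a regular form on $B$. It is not zero, since otherwise a $p$-th root of $f$
would trivialize $L^{\nu/p}$. We denote its set of zeros by $\Sigma$. The choices
are made in the next two examples.

\begin{ex}\label{ex2}
Let $p=2$, and let $B$ be the curve $v^2+v=u+1/u+1/(u+1)$. Let $w_1\ne w_2$ be two
of the ramification points of $u$, so that $2w_1$ and $2w_2$ are canonical
divisors. We take for $L$ any square root of $\co(w_1-w_2)$. It has order $4$. In
characteristic $2$ the zeros of $df$ have even order. So $\Sigma$ is one point $b$,
and the divisor of $df/f$ is $2b$.
\end{ex}

\begin{ex}\label{ex3}
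Let $p=3$. We choose $\lambda\notin\df_3$ and $\mu$ with $\mu^2=1-\lambda$, so that
$\mu^2\ne0,1,-1$. Let $B$ be the curve
$$
v^2=h_1h_2,\qquad h_1=u^2+1,\qquad h_2=\mu^2u^4-u^2-1 .
$$
The sextic has no multiple roots. Let $b_\pm$ be the two points at infinity,
where $v/u^3=\pm\mu$. Put $\alpha=(u^2-1)\sqrt{h_1}$ and $\beta=u\sqrt{h_2}$, with
$\alpha\beta=u(u^2-1)v$. Then
$$
\alpha^2=u^6-u^4-u^2+1,\qquad \alpha^2-\beta^2=\lambda u^6+1 .
$$
The functions $g=(\alpha+\beta)^2$ and $g'=(\alpha-\beta)^2$ are rational on $B$, and
$gg'=(\lambda^{1/3}u^2+1)^6$. They have no common zero, because $\alpha^2$ vanishes
only where $u^2=\pm1$. At $b_\pm$ the leading term of $g$ is $(1\pm\mu)^2u^6$.
Therefore
$$
\operatorname{div}(g)=6(D-b_+-b_-),
$$
where $D$ is effective and does not contain $b_\pm$. From
$\alpha\,d\alpha=\beta\,d\beta$ we get
$$
\frac{dg}{g}=\frac{2\,d\alpha}{\beta}=\frac{d(\alpha^2)}{\alpha\beta}=-\frac{du}{v}.
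$$
So $g$ is not a cube. It is not a square either, since otherwise $\alpha\pm\beta$,
and hence $\sqrt{h_1}$, would be rational on $B$. Thus $L=\co(b_++b_--D)$ has order
$6$. Let $\sigma$ be a rational section of $L^{-1}$ with divisor $D-b_+-b_-$. We put
$f=g/\sigma^6$. Then $df/f=-du/v$ has simple zeros, and $\Sigma=\{b_+,b_-\}$.
\end{ex}

From now on $J\to B$ is the fibration (\ref{eq}) defined by these data, and $E$ is
its smooth locus. By the Riemann--Roch theorem $H^1(B,L^{-1})$ has dimension
one. A local parameter $t$ and a trivialization of $L$ at $b\in\Sigma$ give a map
$$
\partial_b:k((t))/k[[t]]\longrightarrow H^1(B,L^{-1}),
$$
which sends a principal part to its cohomology class.

\begin{prop}\label{local}
\begin{enumerate}
\item\label{p1} The surface $J$ has exactly one singular point over each point of
$\Sigma$, and no others. They are rational double points, and the minimal
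resolution has four exceptional curves in total.
\item\label{p2} There are two classes of the form $\partial_b(\Log Q)$, with
$b\in\Sigma$ and $Q\in E(\fb((t)))$, which are linearly independent over $\df_p$.
\end{enumerate}
\end{prop}

\begin{proof}
By the Jacobian criterion, the singular points of $J$ are the cusps of the
fibres over the zeros of $df$.

Let $p=2$. At $b$ we write $f=c^2+t^3d^2$ with invertible series $c=\sum c_it^i$ and
$d=\sum d_it^i$. The substitution $x=c+x'$, $y=y'+\sqrt{c_0}\,x'$ gives
$$
y'^2=x'^3+c_1tx'^2+c_0d_0^2t^3+(\mbox{terms of order}\ge4).
$$
The cubic form has three distinct roots. So one blowing up leaves three points
of type $A_1$, and the singularity is of type $D_4$.

Write $f=\sum f_it^i$. Then $f_0\ne0$, $f_1=0$, $f_3\ne0$. Put $z=\gamma/t$ with a
constant $\gamma\ne0$. Modulo elements $w^2+w$ of $\fb((t))$, the series $fz^4$ equals
$$
\bigl(f_3\gamma^4+f_2^{1/2}\gamma^2+f_0^{1/4}\gamma\bigr)\,t^{-1}.
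$$
The roots of the polynomial in brackets form a group of order $4$. For a nonzero
root $\gamma$ we can solve $w^2+w=fz^4$. Then $Q=(w/z^2,w/z^3)$ is a point of $E$, and
$\Log Q=\gamma/t$ by proposition~\ref{log}.

It remains to see that $\partial_b(1/t)\ne0$, that is, $H^0(B,L^{-1}(b))=0$.
Otherwise $L=\co(b-q)$ for a point $q$. Since $2b\sim2w_1$, this gives
$2q\sim w_1+w_2$. But $w_1+w_2$ is not canonical, so it is the only effective
divisor in its class. This is a contradiction.

Let $p=3$. At each point $b_\pm$ we have $f=c^3+\tau^2$, where $c\ne0$ is a constant
and $\tau$ is a formal local parameter. The equation $y^2-\tau^2=(x+c)^3$ defines a
singularity of type $A_2$. The point $Q=(-c,\tau)$ has $\Log Q=c/\tau$.

Suppose that the two classes $\partial_{b_\pm}(c/\tau)$ satisfy a nontrivial relation
with coefficients $a_\pm\in\df_3$. Then a nonzero section of $L^{-1}(b_++b_-)$ has
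principal parts $a_\pm c/\tau$. This line bundle is $\omega_B\otimes L^{-1}$, so its
sections are the multiples of $\sigma$. Since $\sigma$ has a pole at both points,
both $a_\pm$ are nonzero. Hence the function $(\sigma\tau/c)^6$ has the same value at
$b_+$ and at $b_-$.

We compute these values with $t=1/u$. From $df/f=-du/v$ we get
$\tau^2/c^3=\mp t^2/\mu+\ldots$ at $b_\pm$. Since $\sigma^6=g/f$, the value at $b_\pm$ is
that of $g\cdot(\tau^2/c^3)^3$, namely $\mp(1\pm\mu)^2/\mu^3$. The two values agree
only if $\mu^2=-1$, which we have excluded.
\end{proof}

We denote by $\Phi\subset H^1(B,L^{-1})$ the subgroup of order $p^2$ generated by
these two classes.

\subsection{Liftings of the fibration.}

\begin{prop}\label{form}
Let $(B_n)$ be a formal lifting of $B$ over $R$, and let $(J_n\to B_n)$ be a
compatible system of Weierstrass fibrations lifting $J\to B$. Then it is given
by equation (\ref{eq}) for a lifting $(L_n,f_n)$ of $(L,f)$, in coordinates which
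reduce to the given coordinates on $J$.
\end{prop}

\begin{proof}
Let $\cl=(L_n)$ be the conormal bundle of the section. We work on the formal
curve, whose structure sheaf has no $\dz$-torsion. If $\nu$ does not divide $i$, then
$H^0(B,L^i)=0$. Hence neither $\cl^i$ nor any quotient $\cl^i/\pi^j\cl^i$ has a nonzero
global section.

A substitution (\ref{subst}) changes $a_1$ by $2r_1$. So $a_1$ defines a global
section of $\cl/2\cl$, which must be zero. Thus we can make $a_1=0$ locally, and
afterwards only $r_1=0$ is allowed. Now $a_2$ changes by $3r_2$. By the same
argument we make $a_2=0$, and only $r_2=0$ is allowed. Then $a_3$ changes by $2r_3$,
and we make $a_3=0$.

The resulting coordinates are unique, so they are defined globally, and so are
$a_4$ and $a_6$. Therefore $a_6=0$ for $p=2$, and $a_4=0$ for $p=3$. The reductions of
these coordinates differ from the given ones by global sections $r_i$ of $L^i$,
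$i=1,2,3$. These sections vanish.
\end{proof}

\section{The Picard group of a lifted surface}\label{surf}

\subsection{Construction of the surface.}

The homomorphism $\Log:E\to L^{-1}$ over $B$ is \'etale, because its differential is
$\eta$. So it is surjective, and its kernel $N$ is a constructible \'etale sheaf. In
the exact sequence
$$
H^1(B,E)\stackrel{\Log}{\longrightarrow}H^1(B,L^{-1})\longrightarrow H^2(B,N)
$$
the middle group is infinite, and the last one is finite since $B$ is proper
\cite[XIV.1.2]{SGA}. Hence we can fix an $E$-torsor $T$ over $B$ such that
\begin{equation}\label{choice}
\Log[T]\notin\Phi .
\end{equation}

Put $Z=T\times^EJ$, and let $\rho:X\to Z$ be the minimal resolution. The spaces $Z$
and $J$ are isomorphic \'etale locally on $B$, so they have the same singularities.
The surface $X$ is a smooth proper algebraic space of dimension two, hence a
projective scheme \cite[V.4]{Kn}. A horizontal curve on $Z$ has a multiple which
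is a Cartier divisor, since the singularities are rational double points. This
divisor is ample on the fibres, so $Z$ is projective too. The canonical bundle
of $X$ is the inverse image of $\omega_B\otimes L$. Thus $X$ is a minimal
quasi-elliptic surface of Kodaira dimension one.

\begin{prop}\label{exist}
The surface $X$ has a formal lifting over a finite extension $R$ of $W(\fb)$.
\end{prop}

\begin{proof}
We lift $B$ to a smooth projective curve over $W(\fb)$. The $\nu$-torsion of its
Jacobian is finite and flat. So over a finite extension $R$ the bundle $L$ lifts to
a line bundle with trivial $\nu$-th power, and then $f$ lifts. Equation (\ref{eq})
gives a projective flat $R$-scheme $\cj$ with closed fibre $J$ and smooth generic
fibre.

We apply Artin's theorem on simultaneous resolution of rational double points
\cite{Ar}. After a further finite extension of $R$, it gives a smooth algebraic
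space $\widetilde\cj$ over $R$ and a proper morphism $\widetilde\cj\to\cj$, which is an
isomorphism outside the singular points of $J$ and is the minimal resolution on
the closed fibre. We denote reductions modulo $\pi^{n+1}$ by the index $n$.

The torsor $T$ lifts to a compatible system of $E_n$-torsors $T_n$, because the
obstructions lie in $H^2(B,L^{-1})=0$. Put $Z_n=T_n\times^{E_n}J_n$. For each
$b\in\Sigma$ we choose an affine \'etale neighbourhood $B'\to B$ of $b$ which has only
one point over $\Sigma$ and on which $T$ is trivial. It lifts uniquely to
$B'_n\to B_n$. The trivialization lifts compatibly to all $n$, since $T_n$ is smooth
over $B_n$. This identifies $Z_n$ with $J_n$ over $B'_n$.

Now we glue the spaces $\widetilde\cj_n\times_{B_n}B'_n$ to the part of $Z_n$ over
$B_n\setminus\Sigma$. The descent datum is evident, because the complement of the
diagonal in $B'_n\times_{B_n}B'_n$ lies over $B_n\setminus\Sigma$. We obtain a compatible
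system of flat algebraic spaces $X_n$ over $R_n$ with $X_0=X$. They are schemes,
being nilpotent thickenings of a scheme \cite[III.3.6]{Kn}.
\end{proof}

\subsection{Degrees of line bundles.}

\begin{theo}\label{th1}
Let $p=2$ or $p=3$. The smooth projective surface $X$ over $\fb$ has a formal
lifting. For every $R$, every line bundle on every formal lifting of $X$ over $R$ has
degree zero on the fibres of $X\to B$. In particular, $X$ has no algebraic
lifting.
\end{theo}

\begin{corol}
Every smooth projective surface birational to $X$ has a formal lifting and has no
algebraic lifting.
\end{corol}

\begin{proof}
We first deduce the corollary. Such a surface is obtained from $X$ by successive
blowings up of points. Blowing up sections gives a formal lifting. Conversely,
on any formal lifting the last $(-1)$-curve lifts, since its normal bundle has no
$H^1$. After twisting by a multiple of this curve, any line bundle descends to a
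formal lifting of the previous surface, by part~\ref{m1} of lemma~\ref{mor}. By
induction it has degree zero on the general fibre, and proposition~\ref{crit}
applies.

We turn to the theorem. By propositions~\ref{exist} and~\ref{crit}, only the
assertion on degrees needs a proof. Let $(X_n)$ be any formal lifting over $R$. We
may enlarge $R$, so we assume that it contains a root of unity $\zeta$ of order $4$ if
$p=2$, and of order $3$ if $p=3$. The ring $\dz[\zeta]$ is a principal ideal domain of
rank two over $\dz$. We have $\dz[\zeta]/(1-\zeta)=\df_p$ and $1-\zeta\in\pi R$.

Since $Z$ has rational singularities, part~\ref{m1} of lemma~\ref{mor} extends $\rho$
to morphisms $X_n\to Z_n$. They are isomorphisms outside the singular points of
$Z$. For $\psi:Z\to B$ we have $\psi_*\co_Z=\co_B$, $R^1\psi_*\co_Z=L^{-1}$ and
$H^0(B,T_B\otimes L^{-1})=0$. So $H^1(B,T_B)=H^1(Z,\psi^*T_B)$, and part~\ref{m2} of the
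lemma extends $\psi$ to morphisms $Z_n\to B_n$. They are flat by the fibrewise
criterion, so they are fibrations of genus one.

By subsection~\ref{gone} we have $Z_n=T_n\times^{E_n}J_n$, where $(J_n,T_n)$ lifts
$(J,T)$. By proposition~\ref{form} there are homomorphisms $\Log:E_n\to L_n^{-1}$
which lift the logarithm of $E$. We put
$$
H=\varprojlim_n H^1(B_n,L_n^{-1}),\qquad a=(\Log[T_n])_n\in H .
$$
Since $H^0(B,L^{-1})=0$, the $R$-module $H$ is free of rank one, and
$H/\pi H=H^1(B,L^{-1})$. The reduction of $a$ is $\Log[T]$.

Fix $b\in\Sigma$. Let $A=R[[t]]$ be the completed local ring of the formal curve at
$b$, and let $F$ be the $\pi$-adic completion of $A[t^{-1}]$. The ring $F$ is a complete
discrete valuation ring with residue field $k((t))$. We put $A_n=A/\pi^{n+1}$ and
$F_n=F/\pi^{n+1}$, and we trivialize $(L_n)$ near $b$. The classes of principal parts
give an $R$-linear map
$$
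\partial_b:F\longrightarrow H,\qquad \partial_b(A)=0,
$$
which reduces modulo $\pi$ to the map of section~\ref{cusp}.

By smoothness the torsors $T_n$ have compatible sections $e$ over $A_n$. They
identify $Z_n\times_{B_n}\Spec A_n$ with the reduction of a cubic $J_A$ over $A$ with
equation (\ref{eq}). Put $\cy_n=X_n\times_{B_n}\Spec A_n$. The scheme $\cy_0$ is a
regular projective curve over $k[[t]]$. So $H^2(\cy_0,\co)=0$, and every line bundle
on $\cy_0$ lifts to $(\cy_n)$. In particular an ample one does. By Grothendieck's
existence theorem \cite[\S5]{EGA}, the system $(\cy_n)$, its line bundles and its
map to the cubic come from a projective $A$-scheme $\cy$ with a morphism
$\cy\to J_A$. The scheme $\cy$ is regular, because $\cy_0$ is a regular Cartier divisor
on it which contains all its closed points.

The morphism $\cy\to J_A$ is an isomorphism over every $F_n$, hence over $F$. Since
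$A\subset F$, it is also an isomorphism over the field $\Frac A$.

Let $\Pi_b\subset\Pic\cy$ be the group of line bundles of degree zero on the generic
fibre. Over $F$, a bundle $N\in\Pi_b$ becomes $\co(P_N-e)$ for a unique $F$-point $P_N$ of
the smooth locus of $J_A$. We obtain a homomorphism
$$
\theta_b:\Pi_b\longrightarrow H,\qquad N\longmapsto\partial_b(\Log P_N).
$$

\begin{lemma}\label{M}
The subgroup $M=\sum_{b\in\Sigma}\theta_b(\Pi_b)$ of $H$ has the following properties.
\begin{enumerate}
\item It is generated by four elements.
\item It is a $\dz[\zeta]$-submodule.
\item Its image in $H/\pi H$ contains $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the lemma]
Suppose that $N\in\Pi_b$ has degree zero on each exceptional curve over $b$. On a
resolution of the spectrum of a local ring with a rational singularity, a line
bundle with this property is trivial \cite[theorem~12.1]{Lip}. So $N|_{\cy_0}$
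descends to the cubic over $k[[t]]$. By part~\ref{m1} of lemma~\ref{mor}, $N$ descends
compatibly to the cubics over all $A_n$. Then $P_N$ comes from a point of the smooth
locus over $A$, so $\Log P_N\in A$ and $\theta_b(N)=0$. Thus $\theta_b(N)$ depends only
on the degrees of $N$ on the exceptional curves. By part~\ref{p1} of
proposition~\ref{local}, $M$ is a quotient of a subgroup of $\dz^4$.

Let $N\in\Pi_b$. On the generic fibre $N$ is $\co(P-e)$ for a point $P\in J_A(\Frac A)$,
and $P=P_N$ over $\Frac F$. Since $\cy$ is regular, the line bundle $\co([\zeta]P-e)$ on
the generic fibre extends to some $N'\in\Pi_b$. Then $P_{N'}=[\zeta]P_N$, and
$\theta_b(N')=\zeta\,\theta_b(N)$ by (\ref{zeta}).

Let $Q\in E(k((t)))$. The line bundle $\co(Q-e)$ extends from the generic fibre of
$\cy_0$ to the regular scheme $\cy_0$, and then it lifts to some $N\in\Pi_b$. The
reduction of $\theta_b(N)$ is $\partial_b(\Log Q)$. This gives the last property.
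\end{proof}

We return to the theorem. Let $\cm$ be a line bundle on $(X_n)$ of degree $m$ on the
fibres. It gives a section of $mT_n=\Pic^m_{Z_n/B_n}$ over $B_n\setminus\Sigma$, since
there $X_n=Z_n$. At each $b\in\Sigma$ the bundle $\co(me)$ gives a section of $mT_n$ over
$A_n$. Over $F_n$ the difference of these two sections is $P_{N_b}$, where $N_b\in\Pi_b$
is the inverse image of $\cm$ twisted by that of $\co(-me)$.

We apply $\Log$. The $L_n^{-1}$-torsor induced from $mT_n$ then has a section outside
$\Sigma$ with principal parts $\Log P_{N_b}$. Therefore, up to the sign convention for
$\partial_b$,
$$
ma=\sum_{b\in\Sigma}\theta_b(N_b)\in M .
$$

Suppose that $m\ne0$. Then $M'=M+\dz[\zeta]a$ is a finitely generated torsion free
$\dz[\zeta]$-module of rank at most four over $\dz$. So it is free of rank at most two
over $\dz[\zeta]$. Its image in $H/\pi H$ is a quotient of $M'/(1-\zeta)M'$, and so has
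at most $p^2$ elements. But this image contains the group $\Phi$ of order $p^2$ and
the element $\Log[T]$. This contradicts (\ref{choice}). Hence $m=0$.
\end{proof}

\section{Varieties of higher dimension}\label{high}

Now $p$ is any prime and $d\ge3$. We use a blowing up to force a subvariety to
lift, as in \cite{Vo}, \cite{LS}, \cite{AZ}. Subvarieties of powers of a curve were
used to obstruct liftings in \cite{vD}.

In this section $E$ is a supersingular elliptic curve over $\fb$, and $C$ is a
non-ordinary smooth projective curve of genus two. For odd $p$ one can take a
double covering of $E$ branched at two points, and for $p=2$ the curve $v^2+v=u^5$.

\begin{lemma}\label{inf}
The $p$-torsion subgroup of $H^1(C,E)$ is infinite.
\end{lemma}

\begin{proof}
The flat cohomology group $H^1(C,\alpha_p)$ is the kernel of the Frobenius map on
$H^1(C,\co_C)$. It is a nonzero vector space over $\fb$. Put $E'=E/\alpha_p$. The kernel
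of $H^1(C,\alpha_p)\to H^1(C,E)$ is a quotient of
$E'(C)/p=\operatorname{Hom}(\Jac C,E')/p$, which is finite.
\end{proof}

Put $r=\max(9,d)$. We fix $E$-torsors $T_1,\ldots,T_r$ over $C$ whose classes are
killed by $p$ and are linearly independent over $\df_p$. They remain independent
over every algebraically closed extension $k$, since a section over $k$ can be
specialized to $\fb$.

Let $V$ be the blowing up of $C^r$ along the small diagonal, and let $q_i:V\to C$ be
the projections. A lifting of $C$ gives a smooth projective lifting of $V$ over
$W(\fb)$, which we embed in a projective space. We cut $V$ successively by general
hypersurfaces of large degree, until we get a smooth variety $S$ of dimension
$d-1\ge2$. By Serre duality and Serre vanishing at each step, we may assume that
for $\mathcal F=\co_V$ and $\mathcal F=T_V$
\begin{equation}\label{lef}
H^j(V,\mathcal F)\to H^j(S,\mathcal F|_S)\quad
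\mbox{is bijective for $j\le1$ and injective for $j=2$.}
\end{equation}
In particular,
\begin{equation}\label{kun}
H^0(S,\co_S)=k,\qquad H^1(S,\co_S)=\bigoplus_{i=1}^r q_i^*H^1(C,\co_C),
\end{equation}
and each $q_i^*$ is injective.

Let $\varphi:X\to S$ be the $E$-torsor $\sum_iq_i^*T_i$. Its class is killed by $p$, so $X$
is finite over $E\times S$. Thus $X$ is a smooth projective variety of dimension $d$.

\begin{theo}\label{th2}
The variety $X$ has a formal lifting over $W(\fb)$. For every $R$, every line bundle on
every formal lifting of $X$ over $R$ has degree zero on the fibres of $\varphi$. In
particular, $X$ has no algebraic lifting.
\end{theo}

\begin{proof}
We lift $C$ and $V$ as above. We also lift $E$ and the equations of $S$. The torsors
$T_i$ lift formally, because $H^2(C,\co_C)=0$. The sum of their inverse images is a
formal lifting of $X$ over $W(\fb)$.

Now let $(X_n)$ be any formal lifting over $R$. We show first that it has the same
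form. We have $\varphi_*\co_X=\co_S$ and $R^1\varphi_*\co_X\simeq\co_S$. Moreover,
$$
H^0(S,T_S)\subset H^0(S,T_V|_S)=H^0(V,T_V)\subset H^0(C^r,T_{C^r})=0 .
$$
By the Leray spectral sequence, part~\ref{m2} of lemma~\ref{mor} applies to
$\varphi$. It applies to $S\subset V$ by (\ref{lef}). It applies to $q_i:V\to C$, because
$H^1(V,q_i^*T_C)=H^1(C,T_C)$ by the K\"unneth formula. We obtain morphisms of formal
liftings
$$
X_n\longrightarrow S_n\longrightarrow V_n\longrightarrow C_n^{(i)},
\qquad i=1,\ldots,r .
$$

The exceptional divisor $D\subset V$ is a projective bundle over $C$, and its normal
bundle is $\co(-1)$ on the fibres. So this normal bundle has no cohomology, and $D$
lifts to flat subschemes $D_n\subset V_n$. Part~\ref{m1} of lemma~\ref{mor} gives
morphisms $D_n\to C_n$, where $\co_{C_n}$ is the direct image of $\co_{D_n}$. All the
$q_i$ agree on $D$, so each morphism $D_n\to C_n^{(i)}$ factors through $C_n$. The
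resulting morphism $C_n\to C_n^{(i)}$ lifts the identity, hence is an isomorphism.
Thus all $q_i$ lift to morphisms $S_n\to C_n$ with a common target. Let $\cc$ be the
smooth projective curve over $R$ which algebraizes $(C_n)$.

The morphism $X_n\to S_n$ is a smooth fibration of genus one. Its Jacobian lifts
the constant family $E\times S$. A full level structure of some level $\ge3$ prime
to $p$ lifts uniquely, and gives a morphism from $S_n$ to an affine fine moduli
scheme. Since $H^0(S_n,\co_{S_n})=R_n$, this morphism factors through $\Spec R_n$. So
there is an elliptic curve $\ce$ over $R$, lifting $E$, such that $(X_n)$ is an
$\ce$-torsor over $(S_n)$.

The extensions of a given $\ce$-torsor from $S_n$ to $S_{n+1}$, if there are any, form a
principal homogeneous space under $H^1(S,\co_S)$. On the curve extensions always
exist, and they form such a space under $H^1(C,\co_C)$. By (\ref{kun}) and induction
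on $n$, we find liftings $T_{i,n}$ of $T_i$ and compatible isomorphisms
$$
X_n\simeq\sum_iq_i^*T_{i,n}.
$$

Suppose that a line bundle on $(X_n)$ has degree $m\ne0$ on the fibres. It gives
compatible sections $s_n$ of $\sum_iq_i^*(mT_{i,n})$. We claim that, after replacing
the line bundle by a power, there are compatible sections $s_{i,n}$ of $mT_{i,n}$ with
$s_n=\sum_iq_i^*s_{i,n}$.

We may assume that $m$ is positive and divisible by $p$. Then the torsors $mT_i$ are
trivial, and $s_0$ becomes a morphism $S\to E$. By (\ref{kun}), the homomorphism
$(\Jac C)^r\to\Pic^0_S$ is bijective on tangent spaces, so it is an isogeny of
abelian varieties. Dually, the morphisms $q_i$ induce an isogeny from the Albanese
variety of $S$ to $(\Jac C)^r$. Hence a positive multiple of $s_0$ is a sum of
morphisms which factor through the $q_i$. This proves the claim for $n=0$.

Let the sections $s_{i,n}$ be given. The obstruction to extending $s_{i,n}$ is a class
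$o_i\in H^1(C,\co_C)$. Since $s_n$ extends, $\sum_iq_i^*o_i=0$. By (\ref{kun}) every $o_i$
vanishes. The sum of the extended sections differs from $s_{n+1}$ by an element of
$H^0(S,\co_S)=k$, which we absorb into $s_{1,n+1}$. This proves the claim.

The inverse images of $s_{i,n}$ under the maps $T_{i,n}\to mT_{i,n}$ form a compatible
system of torsors under the finite flat group scheme $\ce[m]$. They are finite over
$C_n$, so they algebraize to an $\ce[m]$-torsor $P_i$ over $\cc$. On the closed fibre
$P_i$ induces $T_i$.

Let $K=\Frac R$. Since $C$ has genus two and $K$ has characteristic zero,
$$
H^1(\cc_{\overline K},\ce[m])\simeq(\dz/m)^8 .
$$
As $r\ge9$, the group $(\dz/p)^r$ is not a subquotient of this group. So there are
integers $a_1,\ldots,a_r$, not all divisible by $p$, such that the torsor
$P=\sum_ia_iP_i$ is trivial over $\cc_{\overline K}$. After a finite extension of $R$ it
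has a section over the generic fibre of $\cc$. This section extends to $\cc$, because
$\cc$ is normal and $P$ is finite over it. On the closed fibre we obtain
$\sum_ia_i[T_i]=0$. This contradicts the choice of the torsors $T_i$.
\end{proof}

\end{document}
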